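\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\MSD}{\operatorname{MSD}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}

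\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The quantum GLE in periodic potentials]{The quantum generalized Langevin equation in periodic potentials: Diffusion and anomalous diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantum generalized Langevin equation at positive temperature, with a completely monotonic memory kernel and an arbitrary smooth periodic potential. If the memory decays exponentially, or is absent, we prove that the particle diffuses. The diffusion constant is positive, and every nonconstant potential lowers it. If the memory decays like $t^{-\alpha}$ with $\alpha\le1$, we prove that the mean squared displacement is asymptotic to that of the free particle, so that the potential changes neither the subdiffusive exponent nor the prefactor. For $\alpha>1$ the growth is linear. No parameter is assumed to be small. The main tool is a Poincar\'e inequality that controls the state of the particle by the noise that it absorbs and emits.
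\end{abstract}
\maketitle

\section{Introduction}

The generalized Langevin equation (GLE) for a particle of mass $m$ in a potential $U$ reads
\begin{equation}\label{eq:GLE}
m\,\ddot q(t)=-\lambda\dot q(t)-U'(q(t))-\int_{-\infty}^tK(t-s)\dot q(s)\,\d s+\xi(t).
\end{equation}
Here $\lambda>0$ is the instantaneous friction and the even kernel $K$ is the retarded friction. In the classical theory, $\xi$ is a stationary Gaussian force with covariance $k_BT(2\lambda\delta+K)$. In the quantum theory, $q$ and $\xi$ are operators, and the spectral density of $\xi$ is multiplied by $y/(1-e^{-y})$, where $y=\hbar\omega/k_BT$. Then \eqref{eq:GLE} is the quantum Langevin equation of \cite{FKM,BK}, which is the equation of motion of the Caldeira--Leggett model \cite{CL}.

A basic problem is to determine how the mean squared displacement (MSD) depends on $K$ and $U$. It is solved when \eqref{eq:GLE} is linear. For $U=0$ the MSD grows like $t$ if $K$ is integrable, like $t/\log t$ if $K$ decays like $t^{-1}$, and like $t^\alpha$ if $K$ decays like $t^{-\alpha}$ with $\alpha<1$. See \cite{MN,DN20}, and \cite{GSI} for the quantum particle. Didier and Nguyen \cite{DN} found the corresponding three regimes in a harmonic potential. These results rest on explicit spectral densities, which nonlinear equations do not have. Ergodic properties of the classical GLE in nonlinear wells are studied in \cite{JP,OP,GHMN,HMN}.

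A periodic potential is the simplest nonlinear one in which the particle still travels. The quantum model describes a resistively shunted Josephson junction, and it has been analyzed by renormalization arguments and by series in the amplitude of the potential \cite{Schmid,FZ,CLL,Weiss}. At positive temperature one expects two kinds of behavior. With integrable memory, the particle should diffuse, more slowly than a free one. With nonintegrable memory, the potential should become invisible at long times. Goychuk \cite{Goychuk} observed the second phenomenon in simulations of the classical equation. Classical diffusion is proved in \cite{OP} for finite sums of exponentials.

Much less has been proved in the quantum case. Maassen \cite{Maassen} established return to equilibrium for small perturbations of a harmonic potential; see also \cite{FL,Konenberg}. The expansion behind this approach does not reach nonconvex potentials \cite{MB}. Diffusion has been derived for other quantum particles in thermal baths, at weak coupling \cite{DF,DK}. We know of no earlier proof of diffusion or subdiffusion for the quantum equation \eqref{eq:GLE} in a periodic potential of arbitrary size.

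In this paper we prove two sets of results, at every positive temperature and for every value of the mass, the friction and the barrier height. First, $(i)$ we determine the growth of the MSD for exponential and for power-law memory (Theorem~\ref{thm:msd}), and we confirm both expectations. Second, $(ii)$ we estimate the correlations of periodic observables (Theorem~\ref{thm:corr}). In particular, they decay exponentially when the memory does.

We describe the state by the noise that has yet to reach the particle and the noise that has already left it. A vector that varies slowly in time carries little of either in any fixed time window. We prove a Poincar\'e inequality which then forces it to be locally close to equilibrium (Proposition~\ref{prop:poincare}). Periodicity enters through a rigidity statement: no periodic observable responds to the noise as the position does. This gives the positivity of the diffusion constant. It also shows that the slowest modes of the bath have no effect on the averaged force to leading order.

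Several ingredients are classical. Incoming and outgoing subspaces come from Lax and Phillips \cite{LP}, and Jak\v si\'c and Pillet \cite{JP} used them to prove mixing for the classical GLE. Asymptotic annihilation operators go back to H\o egh-Krohn \cite{HK}, and second quantized cutoffs are used as in \cite{DG}. Our bound on time averages is the orthogonality argument underlying \cite{Kato,Gordin}.

Section~\ref{sec:prelim} contains the assumptions and the construction of the model. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The appendices treat the free equilibrium state and the Fourier analysis of the kernel.

\section{Assumptions and preliminaries}\label{sec:prelim}

We choose units in which $\hbar=k_BT=1$ and $U$ is a function on $\T=\R/2\pi\mathbb Z$. This is no restriction, since the other data are arbitrary. From now on $T$ denotes a time. Inner products are antilinear in the first argument. The letters $C,c$ denote positive constants that may change from line to line.

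\begin{assumption}\label{cond}
The constants $m,\lambda$ are positive, $U\in C^3(\T)$ is real, and
\[
K(t)=\int_{(0,\infty)}e^{-\sigma|t|}\mu(\d\sigma)
\]
for a finite positive measure $\mu$. In addition, either
\begin{itemize}
\item[(a)] $K(t)=O(e^{-ct})$ as $t\to\infty$, where $K=0$ is allowed; or
\item[(b)] $t^\alpha K(t)\to c_K\in(0,\infty)$ as $t\to\infty$, for some $\alpha>0$.
\end{itemize}
\end{assumption}

For $\Re z\ge0$, define the friction and the free mobility by
\[
\Kc(z)=\lambda+\int\frac{\mu(\d\sigma)}{z+\sigma},\qquad M(z)=\frac1{mz+\Kc(z)}.
\]
Thus $\Kc(0)<\infty$ exactly when $K\in L^1$. The velocity of the classical free particle has spectral density $S(\omega)=\pi^{-1}\Re M(i\omega)$. Its covariance $\rho(t)=\int e^{it\omega}S(\omega)\d\omega$ has Laplace transform $M$ and is integrable (Lemma~\ref{lem:kernel}). We put $\chi(t)=\int_0^t\rho$.

As in \cite{Maassen}, we solve the linear equation exactly and add the potential as a bounded perturbation. Let $\hh_0=L^2(\R,S\d\omega)$, with the unitary group $u_t=e^{it\omega}$ and the conjugation $\bar f(\omega)=f(-\omega)^*$. A vector is \emph{real} if $f=\bar f$. Define
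\[
v_t=e^{it\omega},\qquad x_t=\int_0^tv_s\,\d s,\qquad \kappa(\omega)=\Big(\frac{\omega}{1-e^{-\omega}}\Big)^{1/2},\qquad h=\frac{\kappa-1}{i\omega}.
\]
On the Bose Fock space $\mathcal F(\hh_0)$ we have the annihilation operators $a(f)$, the fields $\phi(f)=a(f)+a^*(f)$, the number operator $N$ and the second quantization $\Gamma$. Let $\Hc_0=L^2(\T)\otimes\mathcal F(\hh_0)$, with angle $\theta$ and derivative $\partial=\partial_\theta$. Let $\Omega_0$ be the normalized constant function times the vacuum, and let $J$ be complex conjugation. The free dynamics, the position and its mirror image are
\[
e^{itL_0}=e^{\phi(x_t)\partial}\,\Gamma(u_t),\qquad q=\theta+\phi(h),\qquad \bar q=JqJ=\theta+\phi(\bar h).
\]
The angle is multivalued, so we use only periodic functions, increments and commutators of $q$. These are computed on the cover $L^2(\R)\otimes\mathcal F(\hh_0)$.

Write $q^0(t)=e^{itL_0}qe^{-itL_0}$, and similarly $\bar q^0(t)$. Then $q^0(t)$ equals $\theta+\phi(x_t+u_th)$ plus a multiple of $\partial$. For real $g$ with $\kappa g\in\hh_0$, put
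\[
\Phi(g)=\phi(\kappa g)-2i\Im\la\kappa g,\bar h\ra\,\partial .
\]
We have $[\phi(f),\phi(f')]=2i\Im\la f,f'\ra$, and $\kappa(\omega)^2-\kappa(-\omega)^2=\omega$. It follows that $e^{itL_0}\Phi(g)e^{-itL_0}=\Phi(u_tg)$, that $q^0(t)-q=\Phi(x_t)$, and that
\begin{equation}\label{eq:ccr}
[q^0(s),q^0(t)]=i\chi(t-s),\qquad [q^0(s),\bar q^0(t)]=0,\qquad [\Phi(g),q^0(t)]=-i\la g,v_t\ra .
\end{equation}
So $q^0$ is free quantum Brownian motion, and its MSD is
\begin{equation}\label{eq:msd0}
\MSD_0(t)=\|\kappa x_t\|^2=2\int_0^\infty(1-\cos t\omega)\coth(\omega/2)\frac{S(\omega)}{\omega}\,\d\omega .
\end{equation}

Let $\Mc$ be the von Neumann algebra generated by $e^{iq}$ and all $e^{i\Phi(g)}$. By Lemma~\ref{lem:standard}, $\Omega_0$ is cyclic and separating for $\Mc$, with modular operator $e^{-L_0}$ and modular conjugation $J$. Put
\[
L=L_0+U(q)-U(\bar q),\qquad \Omega=\frac{e^{-(L_0+U(q))/2}\Omega_0}{\|e^{-(L_0+U(q))/2}\Omega_0\|}.
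\]
We use Araki's theorem on bounded perturbations \cite{Araki,DJP}. It states that $\Omega$ is well defined, cyclic and separating, and that $L\Omega=0$. It also states that $L$ and $L_0+U(q)$ generate the same automorphisms of $\Mc$, and that $\la\,\cdot\,\ra=\la\Omega,\,\cdot\,\Omega\ra$ is a thermal (KMS) state for them.

\begin{definition}
The equilibrium solution of \eqref{eq:GLE} is $q(t)=e^{itL}qe^{-itL}$ in the state $\Omega$. We write
\[
X(t)=q(t)-q,\qquad F(t)=U'(q(t)),\qquad \MSD(t)=\|X(t)\Omega\|^2 .
\]
The operators $\bar q(t)$ and $\bar F(t)$ are defined in the same way from $\bar q$.
\end{definition}

\section{Main results}\label{sec:main}

Assumption~\ref{cond} is in force throughout. The first theorem says that $q(t)$ does solve \eqref{eq:GLE} with the quantum thermal noise.

\begin{theorem}\label{thm:well}
Define
\begin{equation}\label{eq:inout}
X_\mp(t)=X(t)\pm\int_0^t\!\!\int_0^\infty\rho(r)F(s\mp r)\,\d r\,\d s .
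\end{equation}
For either sign, the operators $X_\mp(t)$ satisfy the same Weyl relations as the free increments $\Phi(x_t)$. Their characteristic functional in the state $\Omega$ is that of the free increments in the state $\Omega_0$. In particular, $\MSD(t)<\infty$.
\end{theorem}

With the upper sign, \eqref{eq:inout} is equation \eqref{eq:GLE} solved for the velocity: $X_-$ is the displacement that the noise would produce if $U$ were zero. Our main result concerns the growth of the MSD.

\begin{theorem}\label{thm:msd}
Let $D_0=1/\Kc(0)$.
\begin{itemize}
\item[(a)] Under Assumption~\ref{cond}\,(a),
\[
\lim_{t\to\infty}\frac{\MSD(t)}{2t}=D:=D_0-D_0^2\int_0^\infty\Re\la F(0)F(s)\ra\,\d s .
\]
We have $D>0$, and $D<D_0$ unless $U$ is constant.
\item[(b)] Under Assumption~\ref{cond}\,(b) with $\alpha>1$,
\[
0<\liminf_{t\to\infty}\frac{\MSD(t)}{2t}\le\limsup_{t\to\infty}\frac{\MSD(t)}{2t}\le D_0 .
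\]
\item[(c)] Under Assumption~\ref{cond}\,(b) with $\alpha\le1$, $\MSD(t)/\MSD_0(t)\to1$. That is,
\[
\frac{\MSD(t)}{t^\alpha}\to\frac{2\sin\pi\alpha}{\pi\alpha c_K}\quad(\alpha<1),\qquad\qquad \frac{\MSD(t)}{t/\log t}\to\frac2{c_K}\quad(\alpha=1).
\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:msd} relies on the following estimates for periodic observables.

\begin{theorem}\label{thm:corr}
Let $g,g'\in C^2(\T)$ be real, with $\la g(q)\ra=\la g'(q)\ra=0$.
\begin{itemize}
\item[(a)] Under Assumption~\ref{cond}\,(a), $|\la g(q)\,g'(q(t))\ra|\le C_{g,g'}\,e^{-c|t|}$.
\item[(b)] As $t\to\infty$,
\[
\Big\la\Big(\int_0^tg(q(s))\,\d s\Big)^2\Big\ra=\begin{cases}O(t),&K\in L^1,\\ o\big(t\,\Kc(1/t)\big),&K\notin L^1.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
The quantity $t\,\Kc(1/t)$ has order $t^{2-\alpha}$ for $\alpha<1$ and $t\log t$ for $\alpha=1$. This is the exact growth of the integrated position in a classical harmonic trap \cite[Theorem 3.3]{DN}. Theorem~\ref{thm:corr}\,(b) says that this leading term vanishes in a periodic potential. We do not prove that the limit exists in Theorem~\ref{thm:msd}\,(b), and we do not treat kernels that are singular at the origin.
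\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Well-posedness}

Let $\Uc_t=e^{itL}e^{-itL_0}$ and $\Lambda=1+N-\partial^2$. Let $Z$ be a linear combination of $a(f)$, $a^*(f')$, $\theta$ and $\partial$. Then $[Z,q^0(s)]$ is a number, and $[Z,U(q^0(s))]=[Z,q^0(s)]U'(q^0(s))$ is bounded. The Dyson series gives
\begin{equation}\label{eq:duhamel}
\Uc_tZ\Uc_t^*=Z-i\int_0^t\Big([Z,q^0(s)]F(s)-[Z,\bar q^0(s)]\bar F(s)\Big)\d s .
\end{equation}
In the same way, $e^{itL}$ preserves $\Dom(\Lambda^{1/2})$. Since $F(s)=\Uc_sU'(q^0(s))\Uc_s^*$, we also obtain
\begin{equation}\label{eq:comm}
\|[Z,F(s)]\|+\|[Z,\bar F(s)]\|\le C(1+|s|)\sup_{|r|\le|s|}\big(|[Z,q^0(r)]|+|[Z,\bar q^0(r)]|\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
By \eqref{eq:ccr} and \eqref{eq:duhamel},
\[
\Uc_T\Phi(x_t)\Uc_T^*=X(t)-\int_0^t\!\!\int_s^T\rho(r-s)F(r)\,\d r\,\d s .
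\]
The double integral converges in norm as $T\to\mp\infty$, because $\rho\in L^1$. Hence $\exp(i\sum c_jX_\mp(t_j))$ is the norm limit of $\Uc_Te^{i\Phi(g)}\Uc_T^*$, where $g=\sum c_jx_{t_j}$. This preserves the Weyl relations. As $\Omega$ is invariant, the expectation of the last operator is $\la e^{i\Phi(u_{-T}g)}\ra$. It tends to $e^{-\|\kappa g\|^2/2}$, because $u_{-T}\kappa g$ tends weakly to zero.
\end{proof}

Applying \eqref{eq:inout} to $\Omega$ gives
\begin{equation}\label{eq:vector}
X_\mp(t)\Omega=X(t)\Omega\pm M(\pm iL)\int_0^tF(s)\Omega\,\d s,\qquad \|X_\mp(t)\Omega\|^2=\MSD_0(t).
\end{equation}
Taking expectations with both signs shows that $\la X(t)\ra=0$ and $D_0\la F(0)\ra=0$.

\subsection{Incoming and outgoing noise}

The rest of the argument has three steps.\smallskip

\noindent\textbf{Step 1}: we construct annihilation operators $a_\mp$ for the incoming and outgoing noise of the interacting system, and show that they are small on time averages.\smallskip

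\noindent\textbf{Step 2}: we express all free annihilation operators through $a_\mp$, up to bounded remainders. Compactness and ergodicity then give the Poincar\'e inequality.\smallskip

\noindent\textbf{Step 3}: we apply it to time averages of periodic observables and of the displacement.\smallskip

\noindent This subsection contains the constructions and the auxiliary statements. Their proofs are postponed to Section~\ref{sec:aux}.

\subsubsection*{A Markovian enlargement}
We use the Markovian form of the classical free particle; cf.\ \cite{OP,GHMN}. Let $\mm=\C\oplus L^2(\mu)$, $e_v=(m^{-1/2},0)$ and $e_z=(0,1)$. Define
\[
\Sigma=\frac\lambda m\oplus\sigma,\qquad A=|e_z\ra\la e_v|-|e_v\ra\la e_z|,\qquad G(t)=e^{t(A-\Sigma)} .
\]
Let $Y$ be the stationary Ornstein--Uhlenbeck process whose value at each time is a standard cylindrical Gaussian vector over $\mm$, and which solves
\begin{equation}\label{eq:OU}
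\d Y=(A-\Sigma)Y\d t+\sqrt{2\Sigma}\,\d W^-=(A+\Sigma)Y\d t+\sqrt{2\Sigma}\,\d W^+ .
\end{equation}
Here $W^-$ is the driving Wiener process and $W^+$ is that of the time reversed process. The function $\la e_v,G(t)e_v\ra$ has Laplace transform $M$, so we may identify $Y_t(e_v)$ with $v_t$.

Let $\hh\supset\hh_0$ be the complexified Gaussian space of $Y$, with time shift $u_t$. Let $I_\mp:L^2(\R;\mm)\to\hh$ be the Wiener integrals against $W^\mp$, and write $f_t=f(\cdot-t)$. Identify $e\in\mm$ with $Y_0(e)$. The Markov property gives
\begin{equation}\label{eq:split}
\hh=I_+L^2(\R_-;\mm)\oplus\mm\oplus I_-L^2(\R_+;\mm),
\end{equation}
and solving \eqref{eq:OU} gives
\begin{equation}\label{eq:cov}
\begin{aligned}
\la I_-f,Y_s(e)\ra&=\int_{t<s}\la f(t),\sqrt{2\Sigma}\,G(s-t)^*e\ra\,\d t,\\
\la I_+f,Y_s(e)\ra&=-\int_{t>s}\la f(t),\sqrt{2\Sigma}\,G(t-s)e\ra\,\d t .
\end{aligned}
\end{equation}
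Since $\d W^--\d W^+=\sqrt{2\Sigma}\,Y\d t$, the ranges of $I_\mp$ together span $\hh$. Hence $u_t$ has absolutely continuous spectrum.

From now on all operators act on $\Hc=L^2(\T)\otimes\mathcal F(\hh)$, by the same formulas. This only adds a decoupled free Bose gas. The space $\Hc$ is the $L^2$ space of the classical process with position $\theta+\phi(x_t)$, and $e^{itL_0}$ is its time shift.

For $k\ge1$, let $\mm_k$ be the orthogonal complement in $\mm$ of
\[
\Big\{(0,e_1):\ e_1=0\text{ on }[4^{-k},\infty),\ \int e_1\,\d\mu=0\Big\}.
\]
If $e\perp\mm_k$, then $e\perp e_v$, $Ae=0$ and $\|\Sigma e\|\le4^{-k}\|e\|$. Therefore
\begin{equation}\label{eq:soft}
\|G(t)e-e\|+\|G(t)^*e-e\|+|\la e,v_{\pm t}\ra|\le Ct\,4^{-k}\|e\|\qquad(t\ge0).
\end{equation}
Let $\pi_k$ be the projection onto $I_+L^2([-3k,0];\mm)\oplus\mm_k\oplus I_-L^2([0,3k];\mm)$, and let $\Pi_k=\Gamma(\pi_k)$. Both increase to the identity. Put
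\[
\|w\|_*=\sup_k3^{-k}\|\Pi_kw\|,\qquad \|\eta\|_{\rm loc}=\|\eta\|+\sup_k4^k\|(1-\Pi_k)\eta\| .
\]
We call $\eta$ \emph{local} if $\|\eta\|_{\rm loc}<\infty$. Summing over $k$ gives $|\la\eta,w\ra|\le C\|\eta\|_{\rm loc}\|w\|_*$. Equations involving annihilation operators are understood weakly, tested on the core $\Cc=\bigcup_k\Pi_k1_{\Lambda\le k}\Hc$ of $\Lambda^{1/2}$.

An antilinear family of operators $B(e)$, indexed by a Hilbert space $E$, is written as one operator $\bB$ from $\Hc$ to $E\otimes\Hc$. For example, $\|\ba w\|^2=\la w,Nw\ra$. A \emph{remainder} is an operator
\[
\bB=\int_\R\big(\bb(s)\otimes F(s)+\bb'(s)\otimes\bar F(s)\big)\d s,
\]
and its \emph{profile} is the function $\|\bb(s)\|+\|\bb'(s)\|$.

\subsubsection*{Asymptotic operators}
For compactly supported $f\in L^2(\R;\mm)$, define
\[
\beta_\mp(s)=\int_{\mp\infty}^s\la I_\mp f,v_r\ra\,\d r,\qquad a^0_\mp(f)=a(I_\mp f)+\beta_\mp(0)\,\partial .
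\]
These are the Malliavin derivatives of the classical process with respect to $W^\mp$. They satisfy $e^{itL_0}a^0_\mp(f)e^{-itL_0}=a^0_\mp(f_t)$. By Lemma~\ref{lem:kernel}, $h=\int\check h(r)v_r\,\d r$ with $|\check h(r)|\le C|r|^{-1/2}e^{-3|r|}$. Thus
\begin{equation}\label{eq:beta}
[a^0_\mp(f),q^0(s)]=\beta_\mp(s)+\int\check h(r)\,\beta_\mp'(s+r)\,\d r,
\end{equation}
and the same holds for $\bar q^0$ with $\check h$ conjugated. If $\supp f\subset[t,\infty)$, then $\beta_-$ vanishes before time $t$, and so
\begin{equation}\label{eq:causal}
|[a^0_-(f),q^0(s)]|+|[a^0_-(f),\bar q^0(s)]|\le C\|f\|\cdot\begin{cases}e^{-2(t-s)},&s\le t,\\ 1+s-t,&s\ge t.\end{cases}
\end{equation}
The time reversed bound holds for $a^0_+$. By \eqref{eq:duhamel}, we can define
\[
a_\mp(f)=\lim_{s\to\mp\infty}\Uc_sa^0_\mp(f)\Uc_s^* .
\]
Then $a_\mp(f)-a^0_\mp(f)$ is a remainder whose profile is supported in $\R_\mp$ and bounded by \eqref{eq:causal} or its time reversal. Each of the two families satisfies the canonical commutation relations, and $e^{itL}a_\mp(f)e^{-itL}=a_\mp(f_t)$.

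Let $\ba^k_\mp$ be the family of all $a_\mp(f)$ with $f\in L^2([-3k,3k];\mm)$. We measure the amount of noise near time zero by
\[
\ell_k(w)=\sum_\mp\|\Lambda^{-1/2}\Pi_k\ba^k_\mp w\|,\qquad \ell(w)=\sup_k\,(9/10)^k\ell_k(w).
\]
Let $P^0_-(t)$ and $P^0_+(t)$ be the conditional expectations given the classical process before time $t$ and after time $t$, respectively. Define
\[
P_\mp(t)=\lim_{s\to\mp\infty}\Uc_sP^0_\mp(t)\Uc_s^*,\qquad E_j^\mp=\pm\big(P_\mp(j+1)-P_\mp(j)\big),\qquad \Av_T=\frac1T\int_0^Te^{itL}\d t .
\]

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] For $g\in C^2(\T)$, $\|[\Pi_k,g(q(s))]\|+\|[\Pi_k,g(\bar q(s))]\|\le C_g4^{-k}e^{|s|}$.
\item[(b)] The limits $P_\mp(t)$ exist in norm, and $e^{isL}P_\mp(t)e^{-isL}=P_\mp(t+s)$. The projections $P_-(t)$ increase with $t$ and $P_+(t)$ decrease. Moreover, $P_\mp(t)\Omega=\Omega$, and
\[
\|P_\mp(\pm t)-P^0_\mp(\pm t)\|\le Ce^{-t}\qquad(t\ge0).
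\]
\item[(c)] For all $w\in\Hc$,
\[
\ell(w)\le C\sum_{j\in\mathbb Z}e^{-c|j|}\big(\|E_j^-w\|+\|E_j^+w\|\big),\qquad \ell(\Av_Tw)\le CT^{-1/2}\|w\| .
\]
In particular, $\ell(\Omega)=0$.
\end{itemize}
\end{lemma}

\subsubsection*{Recovering the free annihilation operators}
We now define operators $D(e)$, for $e\in\hh\oplus\C$. On the two noise components of \eqref{eq:split}, put $D(I_\mp f)=a_\mp(f)$. For the other components, let $\psi:[0,\tau]\to\mm$ be a path with $\psi(\tau)=0$, extended by zero. Put
\begin{equation}\label{eq:control}
f^\mp=(2\Sigma)^{-1/2}\big(\dot\psi-A\psi\pm\Sigma\psi\big)1_{[0,\tau]} .
\end{equation}
Integration by parts in \eqref{eq:OU} and \eqref{eq:cov} gives
\begin{equation}\label{eq:path}
\begin{gathered}
I_+f^+-I_-f^-=-\int_0^\tau Y_t(\dot\psi-A\psi)\,\d t-(I_-+I_+)\big(\sqrt{\Sigma/2}\,\psi\big)=\psi(0),\\
\la I_+f^+,v_s\ra=\la\psi(s),e_v\ra\quad(s\ge0),\qquad \la I_-f^-,v_s\ra=0\quad(s\le0).
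\end{gathered}
\end{equation}
These identities determine both functions $\la I_\mp f^\mp,v_s\ra$ on all of $\R$. Consequently,
\begin{equation}\label{eq:Dpsi}
a_+(f^+)-a_-(f^-)=a(\psi(0))-\Big(\int_0^\tau\la\psi,e_v\ra\,\d t\Big)\partial+\text{a remainder},
\end{equation}
where the remainder depends only on $\psi(0)$ and $\la\psi(\cdot),e_v\ra$. The right-hand side makes sense even if $f^\mp$ is not square integrable near $\sigma=0$. We define $D$ by this right-hand side, with the following paths.
\begin{itemize}
\item For $e=(0,e_1)\in\mm$, take $\psi(t)=(1-t/\tau)e^{-t\Sigma}e$. The result does not depend on $\tau$, and we take $\tau=1$ unless stated otherwise.
\item For $e=(1,0)\in\mm$, take $\psi=(r(t),0)$, with $r$ smooth, $r(0)=1$, $r(1)=0$ and $\int_0^1r=0$.
\item For the unit vector of the extra summand $\C$, take $\psi=(r(t),0)$, with $r(0)=r(1)=0$ and $\int_0^1r=-m^{1/2}$.
\end{itemize}
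Altogether, there is a remainder $\bB$ such that
\[
\bD=(\ba,\partial)+\bB .
\]
Extend $\pi_k$ by the identity on the summand $\C$, and put $d_k(w)=\|\Lambda^{-1/2}\Pi_k\pi_k\bD w\|$.

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(a)] The profiles of $\bB$ and $(1-\pi_k)\bB$ are at most $Ce^{-2|s|}$ and $C4^{-k}e^{-2|s|}$, respectively. Moreover, $\|(1-\pi_k)h\|\le C4^{-k}$.
\item[(b)] For $w\in\Hc$ and $0<\eps\le1$,
\[
d_k(w)\le C2^k\,\Kc(\eps)^{1/2}\big(\ell_k(w)+\eps^{1/2}\|w\|\big).
\]
If $\Kc(0)<\infty$, then $\pi_k\bD$ is obtained from $(\ba^k_-,\ba^k_+)$ by a bounded map in the first tensor factor.
\item[(c)] If $\ell(w)=0$, then $\bD w=0$, $w\in\Dom(\Lambda^{1/2})$ and $\|w\|_{\rm loc}\le C\|w\|$.
\end{itemize}
\end{lemma}

In particular, $\Omega$ is local. By Lemma~\ref{lem:local}\,(a), so is $g(q)\Omega$ for $g\in C^2(\T)$. The next lemma is the only place where we use the structure of the thermal state.

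\begin{lemma}\label{lem:ergodic}
\begin{itemize}
\item[(a)] The only eigenvectors of $L$ are the multiples of $\Omega$.
\item[(b)] $\sup_{t>0}\|X(t)\Omega\|=\infty$.
\item[(c)] If $U$ is not constant, then $\sup_{t>0}\|\int_0^tF(s)\Omega\,\d s\|=\infty$.
\end{itemize}
\end{lemma}

We will identify limits by means of the following rigidity statement.

\begin{lemma}\label{lem:rigid}
Let $w_n\in\Hc$ satisfy $\sup_n\|w_n\|_*<\infty$. Suppose that
\begin{itemize}
\item[(i)] for each $k$, every weak limit point of $\Lambda^{-1/2}\Pi_{k+1}(\pi_{k+1}-\pi_k)\bD w_n$ has the form $\Lambda^{-1/2}g$ with $\|g\|\le C4^{-k}$; and
\item[(ii)] there is $\gamma\in\C$ such that $\la a_\mp^*(f)\eta,w_n\ra\to\gamma\la\eta,[a_\mp(f),q]\Omega\ra$ for both signs, all compactly supported $f$ and all $\eta\in\Cc$.
\end{itemize}
Then $\gamma=0$, and $\la\eta,w_n\ra\to0$ for every local $\eta\perp\Omega$.
\end{lemma}

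\begin{proposition}[Poincar\'e inequality]\label{prop:poincare}
For all $w\perp\Omega$ and $0<\eps\le1$,
\[
\|w\|_*\le C\,\Kc(\eps)^{1/2}\big(\ell(w)+\eps^{1/2}\|w\|\big).
\]
In particular, $\|w\|_*\le C\ell(w)$ if $K\in L^1$.
\end{proposition}

\subsection{Correlations of periodic observables}

\begin{proof}[Proof of Theorem~\ref{thm:corr}\,(a)]
Under Assumption~\ref{cond}\,(a) we have $\mm_k=\mm$ for large $k$, so that $\Pi_k=P^0_-(3k)P^0_+(-3k)$. The projections $P^0_-(t)$ and $P^0_+(-t)$ commute for $t\ge0$. By Lemma~\ref{lem:local}\,(b) and a time shift, $\|[P_-(0),P_+(-3k)]\|\le Ce^{-3k/2}\le C4^{-k}$. It follows that
\[
\|(1-\Pi_k)P_-(0)P_+(0)\|\le C4^{-k}.
\]
By duality and Proposition~\ref{prop:poincare}, $\|P_+(0)P_-(0)w\|\le C\ell(w)$ for $w\perp\Omega$.

Let $w=P_-(0)w$ be a unit vector orthogonal to $\Omega$, and put $y_t=\|P_+(t)w\|^2$ for integers $t\ge0$. Apply the last bound to $e^{-itL}w$ and use Lemma~\ref{lem:local}\,(c). For $j\ge0$ we have $E_j^-w=0$ and $\|E_j^+w\|^2=y_j-y_{j+1}$. Thus
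\[
y_t\le Ce^{-ct}+C\sum_{j\ge0}e^{-c|j-t|}(y_j-y_{j+1}).
\]
Multiply by $p_t=e^{\delta\min(t,n)}$, where $\delta\le c/2$, and sum over $t$. The right-hand side is finite, and summation by parts gives
\[
\sum_tp_ty_t\le C+C\sum_jp_j(y_j-y_{j+1})\le C+C\delta\sum_tp_ty_t .
\]
Fix $\delta$ small and let $n\to\infty$. We conclude that $\|P_+(t)P_-(0)\|\le Ce^{-\delta t/2}$ on $\Omega^\perp$.

Now let $\eta,\eta'\perp\Omega$ be local, and let $t>0$. By Lemma~\ref{lem:local}\,(b), we may replace $\eta$ by $P_-(t/3)\eta$ and $e^{itL}\eta'$ by $P_+(2t/3)e^{itL}\eta'$, with exponentially small errors. Hence $\la\eta,e^{itL}\eta'\ra$ decays exponentially. Take $\eta=g(q)\Omega$ and $\eta'=g'(q)\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}\,(b)]
Let $\zeta=g(q)\Omega$ and $\eps=1/T$. We may assume $\zeta\ne0$. Let $w_T'$ be the positive multiple of $\Av_T^*\zeta$ of norm $(T/\Kc(\eps))^{1/2}$, and put $w_T=\Av_Tw_T'$. Then $w_T\perp\Omega$ and
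\[
\la\zeta,w_T\ra^2=\frac{T\|\Av_T\zeta\|^2}{\Kc(\eps)},\qquad \ell(w_T)\le C\,\Kc(\eps)^{-1/2}.
\]
By Proposition~\ref{prop:poincare}, $\|w_T\|_*\le C$. So $\la\zeta,w_T\ra$ is bounded, which proves the claim for $K\in L^1$.

Now let $\alpha\le1$, so that $\Kc(\eps)\to\infty$ and $\ell(w_T)\to0$. We must show that every sequence $T\to\infty$ has a subsequence along which $\la\zeta,w_T\ra\to0$. For a set $I$, write $\mathbf 1_I=(0,1_I)\in\mm$. Put
\[
e_k=\frac{\mathbf 1_{(0,4^{-k})}}{\mu((0,4^{-k}))}.
\]
Then $\|e_k\|\le C2^k$, and $\pi_ke_l=e_k$ for $l\ge k$.\smallskip

\noindent\textbf{Step 1}: \emph{the slowest modes.} Let $\eta\in\Cc$ and $\eta^\perp=\eta-\la\Omega,\eta\ra\Omega$. We claim that
\begin{equation}\label{eq:claim}
\big\la D(\mathbf 1_{(0,1/4)})^*\eta^\perp,w_T\big\ra\to0 .
\end{equation}
Fix $R,\tau\ge1$ and split the interval at $\eps/R$. The part $\mathbf 1_{(0,\eps/R)}$ contributes at most
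\[
C_\eta\,\mu((0,\eps/R))^{1/2}\|w_T\|\le C_\eta R^{-\alpha/2}
\]
for large $T$, by Lemma~\ref{lem:kernel}\,(b). For the other part, use \eqref{eq:Dpsi} with the window $[0,\tau]$. By \eqref{eq:control}, each function $f=f^\mp$ satisfies
\[
\|f\|^2\le CR\tau^{-1}\Kc(\eps)+C_\tau .
\]
Moreover, $f/\Kc(\eps)^{1/2}$ tends weakly to zero, because it tends to zero in norm away from $\sigma=0$. Write $b$ for $a_\mp$. The commutation relations and $b(f)\Omega=0$ give
\[
|\la b^*(f)\eta^\perp,e^{itL}b^*(f)\eta^\perp\ra|\le1_{|t|\le\tau}\|f\|^2|\la\eta^\perp,e^{itL}\eta^\perp\ra|+\|b(f_t)\eta\|\,\|b(f_{-t})\eta\| .
\]
For fixed $t$, the map $f\mapsto b(f_t)\eta$ is Hilbert--Schmidt, so $\|b(f_t)\eta\|=o(\Kc(\eps)^{1/2})$. By \eqref{eq:causal} and $\eta\in\Cc$, the ratio $\|b(f_t)\eta\|/\|f\|$ decays exponentially in one time direction and grows polynomially in the other, uniformly in $f$. So the integral of the last term over $t\in\R$ is $o(\Kc(\eps))$, by dominated convergence.

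For any vector $\eta'$ we have $\|\Av_T^*\eta'\|^2\le T^{-1}\int|\la\eta',e^{itL}\eta'\ra|\,\d t$. Hence the upper limit of the modulus in \eqref{eq:claim} is at most
\[
C_\eta R^{-\alpha/2}+C\Big(\frac R\tau\int_{-\tau}^\tau|\la\eta^\perp,e^{itL}\eta^\perp\ra|\,\d t\Big)^{1/2}.
\]
Let $\tau\to\infty$, using Lemma~\ref{lem:ergodic}\,(a) and Wiener's lemma. Then let $R\to\infty$. This proves \eqref{eq:claim}.

The left-hand side of \eqref{eq:claim} with $\eta$ in place of $\eta^\perp$ is bounded, by Lemma~\ref{lem:D}\,(b). So along a subsequence $T_n$, there is $\gamma\in\C$ such that $D(\mathbf 1_{(0,1/4)})w_{T_n}\to\gamma\Omega$ when tested on $\Cc$. If $e=(0,e')$ and $e'$ vanishes near $\sigma=0$, then $f^\mp\in L^2$, and $D(e)w_{T_n}\to0$ because $\ell(w_{T_n})\to0$. The same holds for the noise components of $\bD$. Every vector in $\mm_{k+1}\ominus\mm_k$ is constant near $\sigma=0$. Therefore
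\begin{equation}\label{eq:shell}
\Lambda^{-1/2}\Pi_{k+1}(\pi_{k+1}-\pi_k)\bD w_{T_n}\rightharpoonup\gamma\,(e_{k+1}-e_k)\otimes\Lambda^{-1/2}\Pi_{k+1}\Omega .
\end{equation}

\noindent\textbf{Step 2}: \emph{the slowest modes imitate the position.} Put $Z_n=\phi(e_n)+\phi(h)$ and $Q_n=Z_n-q=\phi(e_n)-\theta$. Since $Ae_n=-e_v$, equation \eqref{eq:OU} gives $e^{itL_0}Q_ne^{-itL_0}=Q_n+\phi(r_n(t))$, where
\[
r_n(t)=-\int_0^tY_s(\Sigma e_n)\,\d s+\int_0^t\sqrt{2\Sigma}\,e_n\cdot\d W^- .
\]
As $\alpha\le1$, we have $\|\Sigma e_n\|\to0$, while $\sqrt\Sigma\,e_n$ is bounded and tends weakly to zero. Thus $r_n(t)\rightharpoonup0$ and $\|r_n(t)\|\le C(1+|t|)$.

The function $\Im\check h$ is even. The function $s\mapsto\la e_n,v_s\ra$ is odd, because changing the sign of the first component of $\mm$ turns $A$ into $-A$. So $[Q_n,q]=2i\Im\la e_n,h\ra=0$, and likewise $[Q_n,\bar q]=0$. Shifting time, we find that $[Q_n,q^0(s)]$ and $[Q_n,\bar q^0(s)]$ tend to zero and are bounded by $C(1+|s|)$. Also, $[a^0_\mp(f),Q_n]=0$ if $\supp f\subset\R_\pm$. Shifting time again, $[a^0_\mp(f),Q_n]\to0$ for every compactly supported $f$.Let $z_n=Z_n\Omega$. By \eqref{eq:comm} and dominated convergence,
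\[
a_\mp(f)z_n=[a_\mp(f),Z_n]\Omega\to[a_\mp(f),q]\Omega .
\]
Next, $\bD z_n=(e_n+h)\otimes\Omega+[\bB,Z_n]\Omega$. By Lemma~\ref{lem:D}\,(a) and \eqref{eq:comm}, for $n>k$,
\[
\big\|(\pi_{k+1}-\pi_k)\bD z_n-(e_{k+1}-e_k)\otimes\Omega\big\|\le C4^{-k}.
\]
Finally, $\|z_n\|_*\le C$. Indeed, $\Pi_ka^*(e_n)\Omega=a^*(\pi_ke_n)\Pi_k\Omega$ has norm at most $C2^k$. The vector $a(e_n)\Omega=-B(e_n)\Omega$ is bounded, because $\|B(e_{k+1}-e_k)\|\le C2^{-k}$.\smallskip

\noindent\textbf{Step 3}: \emph{conclusion.} By \eqref{eq:shell} and Step 2, the sequence $w_{T_n}-\gamma z_n$ satisfies the hypotheses of Lemma~\ref{lem:rigid} with the constant $-\gamma$. Hence $\gamma=0$ and $\la\zeta,w_{T_n}\ra\to0$.
\end{proof}

\subsection{Mean squared displacement}

\begin{proof}[Proof of Theorem~\ref{thm:msd}]
Let $\nu$ be the spectral measure of $L$ in the vector $(F(0)-\la F(0)\ra)\Omega$. The multiplier of $\Av_{1/\eps}$ is bounded below on $[-\eps,\eps]$. So Theorem~\ref{thm:corr}\,(b) gives, as $\eps\to0$,
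\begin{equation}\label{eq:nu}
\nu([-\eps,\eps])=O(\eps)\quad\text{if }K\in L^1,\qquad\qquad \nu([-\eps,\eps])=o(\eps\Kc(\eps))\quad\text{if }K\notin L^1 .
\end{equation}

\noindent\textbf{Case 1}: $K\notin L^1$. Here $M(0)=0$. By \eqref{eq:vector} and Lemma~\ref{lem:kernel}\,(a),
\[
\big|\MSD(t)^{1/2}-\MSD_0(t)^{1/2}\big|^2\le C\int\frac{\min(t^2,\omega^{-2})}{\Kc(|\omega|)^2}\,\nu(\d\omega).
\]
Split the integral into dyadic shells. By \eqref{eq:nu}, the shell at a small frequency $\omega$ contributes $o(\min(t^2\omega,\omega^{-1})/\Kc(\omega))$. These quantities decay geometrically on both sides of $\omega=1/t$. Frequencies bounded away from zero contribute $O(1)$. The total is $o(t/\Kc(1/t))$, and (c) follows from Lemma~\ref{lem:kernel}\,(c).\smallskip

\noindent\textbf{Case 2}: $K\in L^1$. Now $\la F(0)\ra=0$, and $M(i\omega)\to D_0$ as $\omega\to0$. By \eqref{eq:nu}, we may replace $M(\pm iL)$ by $D_0$ in \eqref{eq:vector}, with an error $o(t^{1/2})$. The parallelogram law gives
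\begin{equation}\label{eq:sumrule}
\MSD(t)+D_0^2\Big\|\int_0^tF(s)\Omega\,\d s\Big\|^2=2D_0t+o(t).
\end{equation}
This proves the upper bound in (b). Under Assumption~\ref{cond}\,(a), Theorem~\ref{thm:corr}\,(a) shows that
\[
\Big\|\int_0^tF(s)\Omega\,\d s\Big\|^2=2t\int_0^\infty\Re\la F(0)F(s)\ra\,\d s+O(1).
\]
This gives the limit in (a). If $U$ is not constant, the last integral is positive by Lemma~\ref{lem:ergodic}\,(c), so $D<D_0$.

It remains to prove the lower bounds in (a) and (b). Suppose that $\MSD(T)/T\to0$ along a sequence $T\to\infty$. Define
\[
w_T=\frac1T\int_0^TX(t)\Omega\,\d t,\qquad \bR^k_\mp(t)=[\ba^k_\mp,q(t)].
\]
Then $w_T\perp\Omega$. By \eqref{eq:ccr}, \eqref{eq:comm}, \eqref{eq:causal} and a time shift,
\[
\|\bR^k_\mp(0)\|+\int_0^\infty\|\bR^k_\mp(\mp t)\|\,\d t\le Ck^5 .
\]
Since $\ba^k_\mp\Omega=0$, we have $\ba^k_\mp X(t)\Omega=(\bR^k_\mp(t)-\bR^k_\mp(0))\Omega$. Also, $(X(t)-X(t-T))\Omega=e^{i(t-T)L}X(T)\Omega$. Therefore
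\begin{align*}
\ba^k_+w_T+\bR^k_+(0)\Omega&=\frac1T\int_0^T\bR^k_+(t)\Omega\,\d t,\\
\ba^k_-w_T+\bR^k_-(0)\Omega&=\frac1T\int_{-T}^0\bR^k_-(t)\Omega\,\d t+\ba^k_-\Av_Te^{-iTL}X(T)\Omega .
\end{align*}
By Lemma~\ref{lem:local}\,(c),
\[
\sup_k\,(9/10)^k\big\|\Lambda^{-1/2}\Pi_k\big(\ba^k_\mp w_T+\bR^k_\mp(0)\Omega\big)\big\|\le\frac CT+C\Big(\frac{\MSD(T)}T\Big)^{1/2}\to0 .
\]
Thus $\ell(w_T)$ is bounded, and so is $\|w_T\|_*$, by Proposition~\ref{prop:poincare}. Hypothesis (ii) of Lemma~\ref{lem:rigid} holds with $\gamma=-1$. By Lemma~\ref{lem:D}\,(b),
\[
\Lambda^{-1/2}\Pi_k\pi_k\big(\bD w_T+[\bD,q]\Omega\big)\to0\qquad\text{for each }k.
\]
Lemma~\ref{lem:D}\,(a) and \eqref{eq:comm} give $\|(1-\pi_k)[\bD,q]\|\le C4^{-k}$, so hypothesis (i) holds as well. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
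Let $p$ be a projection in $\hh$. Factoring the Fock space along $p$ shows that
\[
\|[\Gamma(p),e^{i\phi(f)}]\|\le2\|(1-p)f\| .
\]
Also, $\Gamma(p)$ commutes with $\theta$ and $\partial$. Expanding $g\in C^2(\T)$ in a Fourier series, we obtain
\begin{equation}\label{eq:weyl}
\|[\Gamma(p),g(q^0(s))]\|\le C_g\|(1-p)(x_s+u_sh)\|,
\end{equation}
and similarly for $\bar q^0$. By Duhamel's formula, $\|[\Gamma(p),\Uc_t]\|$ is at most the integral of these bounds for $g=U$ over the interval between $0$ and $t$.

(a) If $|t|\le3k$, then $\|(1-\pi_k)v_t\|\le C|t|4^{-k}$ by \eqref{eq:soft}. Hence $\|(1-\pi_k)v_t\|\le C4^{-k}e^{|t|}$ for all $t$, and
\begin{equation}\label{eq:htail}
\|(1-\pi_k)(x_s+u_sh)\|\le C4^{-k}e^{|s|}.
\end{equation}
Apply \eqref{eq:weyl} to $g(q(s))=\Uc_sg(q^0(s))\Uc_s^*$.

(b) We treat the incoming side; the other is its time reversal. For $t\ge0$ we have $P^0_-(t)=\Gamma(p)$, where $1-p$ projects onto $I_-L^2([t,\infty);\mm)$. For $s\le0$, the right-hand side of \eqref{eq:weyl} is at most $Ce^{-2(t-s)}$. So the limit exists in norm, and
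\begin{equation}\label{eq:Pclose}
\|P_-(t)-P^0_-(t)\|+\sup_{s\le0}\big(\|[P^0_-(t),F(s)]\|+\|[P^0_-(t),\bar F(s)]\|\big)\le Ce^{-t}.
\end{equation}
Existence for $t<0$ and covariance follow from $\Uc_{s+t}=e^{itL}\Uc_se^{-itL_0}$. Monotonicity passes to the limit, and $P_-(t)\to1$ strongly as $t\to\infty$. The numbers $\|E_j^-\Omega\|$ are equal and square summable. So they vanish, and $P_-(t)\Omega=\Omega$.

(c) Let $\mathbf A=\Lambda^{-1/2}\Pi_k\ba^k_-$. By \eqref{eq:causal}, $\|\mathbf A\|\le Ck^2$. If $\supp f\subset[t,\infty)$, then $a^0_-(f)P^0_-(t)=0$. Passing to the limit gives $\mathbf AP_-(-3k)=0$.

For $t\ge3k$, the free part of $\ba^k_-$ commutes with $P^0_-(t)$, and $\Pi_k(1-P^0_-(t))=0$. Applying \eqref{eq:Pclose} to the remainder, we get $\|\mathbf A(1-P_-(t))\|\le Ck^2e^{-t}$. Hence
\[
\|\mathbf Aw\|\le\sum_{j\ge-3k}\|\mathbf AE^-_j\|\,\|E_j^-w\|\le Ck^2\sum_j\min(1,e^{3k-|j|})\,\|E_j^-w\| .
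\]
The same holds on the outgoing side, and the first claim follows with $c=1/100$. For the second, the projections $E_j^\mp$ with a fixed sign are mutually orthogonal time translates. So $\int_\R\|E_j^\mp e^{itL}w\|^2\d t\le\|w\|^2$, and the Cauchy--Schwarz inequality gives $\|E_j^\mp\Av_Tw\|\le T^{-1/2}\|w\|$. Finally, $\Omega=\Av_T\Omega$ for all $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
(a) The bound on $h$ is \eqref{eq:htail} with $s=0$. On the noise components, the bounds on the profiles follow from \eqref{eq:causal}. On $\mm\oplus\C$, the functions $\beta_\mp'(s)=\la I_\mp f^\mp,v_s\ra$ are bounded by $C\|e\|$, by \eqref{eq:path}. Also, $\beta_-$ vanishes for $s\le0$ and $\beta_+$ vanishes for $s\ge1$. So \eqref{eq:beta} bounds the profile by $Ce^{-2|s|}$.

If $e\perp\mm_k$, then $\la\psi,e_v\ra=0$. In this case $\beta'_\mp$ vanishes on $\R_\mp$ and equals $\mp\la e,v_s\ra$ on the other half line. Now \eqref{eq:soft} supplies the extra factor $4^{-k}$.

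(b) The noise components of $\pi_k\bD$ are components of $\ba^k_\mp$. Let $e\in\mm_k\oplus\C$ be a unit vector. Split each of $f^\mp$ and $\psi$ into its part with $\sigma<\eps$ and the rest. We apply Lemma~\ref{lem:kernel}\,(b) to the $L^2(\mu)$ component of $e$, and to $e_z$.

The rest of $f^\mp$ has norm at most $C2^k\Kc(\eps)^{1/2}$, and it depends linearly on $e$. It contributes at most $C2^k\Kc(\eps)^{1/2}\ell_k(w)$.

The parts of $\psi$ and $\dot\psi-A\psi$ with $\sigma<\eps$ have norm at most $C2^k(\eps\Kc(\eps))^{1/2}$, uniformly in time. The corresponding part of $D(e)$ is the sum of an annihilation operator, a multiple of $\partial$ and a remainder. The argument of the annihilation operator is given by the middle expression in \eqref{eq:path}. By \eqref{eq:cov}, the other two terms involve $f^\mp$ only through $\sqrt\Sigma f^\mp$. Since $\Lambda^{-1/2}(\ba,\partial)$ is bounded, this part contributes at most $C2^k(\eps\Kc(\eps))^{1/2}\|w\|$. If $\Kc(0)<\infty$, then $f^\mp\in L^2$ and no splitting is needed.

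(c) Since $\eps\Kc(\eps)\to0$, part (b) gives $\bD w=0$. Thus $(\ba,\partial)w=-\bB w$, and $w\in\Dom(\Lambda^{1/2})$. Finally, $\|(1-\Pi_k)w\|\le\|(1-\pi_k)\ba w\|\le C4^{-k}\|w\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ergodic}]
The decoupled modes have absolutely continuous spectrum, so we may work in $\Hc_0$. Let $U_1,U_2\in C^3(\T)$, with dynamics $\tau^j_t$, forces $F_j$ and equilibrium vectors $\Omega_j$. Let $\tau^0_t$ be the free dynamics, and put
\[
\tau^{12}_t(u)=e^{it(L_0+U_1(q))}\,u\,e^{-it(L_0+U_2(q))} .
\]
We first prove the following.\smallskip

\noindent\emph{Claim. If $0\ne u\in\Mc$ and $\tau^{12}_t(u)=e^{iEt}u$ for all $t$, then $u$ is a scalar and $U_1'=U_2'$.}\smallskip

Let $\varphi\in C_c^\infty(\R)$ be real. Define $g$ by $g^*S=\widehat\varphi/2\pi$, where $\widehat\varphi(\omega)=\int\varphi(t)e^{-it\omega}\d t$. By Lemma~\ref{lem:kernel}\,(b), $\Phi=\Phi(g)$ is well defined, and $[\Phi,q^0(t)]=-i\varphi(t)$. By \eqref{eq:duhamel}, for all large $\pm T$,
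\[
\tau^j_T\tau^0_{-T}(\Phi)=\Phi^j_\pm:=\Phi-\int_0^{\pm\infty}\varphi(s)F_j(s)\,\d s .
\]
Fix $r\in\R$, and put $W=e^{ir\Phi}$ and $Z=e^{ir\Phi^1_\pm}u-ue^{ir\Phi^2_\pm}$. Then $\tau^{12}_{-T}(Z)=e^{-iET}[\tau^0_{-T}(W),u]$. Since $\Omega_2$ is invariant,
\[
\|Z\Omega_2\|=\|[\tau^0_{-T}(W),u]\Omega_2\| .
\]

This commutator tends strongly to zero as $|T|\to\infty$. It is enough to test it on $\Omega_0$. If $u$ is a finite combination of Weyl operators, it tends to zero in norm. In general, choose such a combination $u'$, with $\|u'\|\le\|u\|$ and $\|(u-u')\Omega_0\|$ small. Then $(u-u')\tau^0_{-T}(W)\Omega_0$ is also small, uniformly in $T$, as one sees by first approximating $W\Omega_0$ by a vector in $\Mc'\Omega_0$.

Hence $Z=0$. So $u$ preserves $\Dom(\Phi)$, and $\Phi^1_\pm u=u\Phi^2_\pm$ there. Subtracting the two relations and varying $\varphi$ gives $F_1(s)u=uF_2(s)$ for all $s$. Therefore $u$ commutes with $e^{ir\Phi}$. By Lemma~\ref{lem:standard}\,(b), $u$ is a scalar, and then $F_1(0)=F_2(0)$. This proves the claim.

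(a) Let $u'\in\Mc$. Every weak limit point $u$ of $T^{-1}\int_0^Te^{-iEt}e^{itL}u'e^{-itL}\d t$ is a scalar, by the claim with $U_1=U_2=U$. By the mean ergodic theorem, $u\Omega=1_{\{E\}}(L)u'\Omega$. Since $\Omega$ is cyclic, (a) follows.

(b) Regard $U$ as a function of period $2\pi n$, where $n\ge2$. This enlarges the Hilbert space, but it changes neither $\Omega$ nor $X(t)$. The proof of (a) applies to the enlarged system. The operators $q(t)$ and $\bar q$ commute, so
\[
\la e^{i\bar q/n}\Omega,e^{itL}e^{iq/n}\Omega\ra=\la e^{iQ_t/n}\ra,\qquad Q_t=X(t)+\phi(h-\bar h).
\]
The vector $e^{iq/n}\Omega$ is orthogonal to the $2\pi$-periodic vector $\Omega$. So the time average of the left-hand side tends to zero. Suppose that $\|X(t)\Omega\|$ is bounded. Then so is $\|Q_t\Omega\|$, because $\Omega\in\Dom(\Lambda^{1/2})$. Thus $\Re\la e^{iQ_t/n}\ra\ge1-C/n^2$ for all $t>0$, which is a contradiction for large $n$.

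(c) Let $U_1=U$, $U_2=U(\cdot+r)$, and $w_t=\tau^{12}_t(1)\in\Mc$. Conjugating $-i\partial$ by $e^{it(L_0+U(q))}e^{-itL_0}$, as in \eqref{eq:duhamel}, gives
\[
e^{irQ_t'}=w_te^{r\partial},\qquad Q_t'=-i\partial-\int_0^tF(s)\,\d s .
\]
Suppose that $\|\int_0^tF(s)\Omega\,\d s\|$ is bounded. Then $\Re\la w_te^{r\partial}\ra\ge1/2$ for all $t>0$ and all small $r$. So a weak limit point $u$ of $T^{-1}\int_0^Tw_t\,\d t$ is nonzero, and it satisfies $\tau^{12}_t(u)=u$. By the claim, $U'(\cdot+r)=U'$ for all small $r$. Since $U$ is periodic, it is constant.
\end{proof}

The last two proofs use one more lemma.

\begin{lemma}\label{lem:compact}
\begin{itemize}
\item[(a)] For all $w\in\Hc$, $\|\Pi_{k+1}w\|\le2\|\Pi_kw\|+Cd_{k+1}(w)+C\|w\|_*$.
\item[(b)] If $\|w_n\|_*\le1$ and $d_k(w_n)\to0$, then the sequence $\Pi_kw_n$ is precompact.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=\Pi_kw+\sum_{l\ge k}(\Pi_{l+1}-\Pi_l)w$. By Lemma~\ref{lem:local}\,(a),
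\begin{equation}\label{eq:Fw}
\|\Pi_kF(s)w\|+\|\Pi_k\bar F(s)w\|\le C\|\Pi_kw\|+Ce^{|s|}\|w\|_* .
\end{equation}
Lemma~\ref{lem:D}\,(a) then gives
\begin{equation}\label{eq:Bw}
\|\Pi_k\bB w\|\le C\big(\|\Pi_kw\|+\|w\|_*\big),\qquad \|\Pi_{k+1}(1-\pi_k)\bB w\|\le C(3/4)^k\|w\|_* .
\end{equation}
Note that $(\ba,\partial)\Pi_kw=\Pi_k\pi_k(\bD-\bB)w$. Apply $1_{\Lambda>R}\Lambda^{-1/2}$ to this identity, where $R\ge1$. Since $\ba$ lowers $\Lambda$ by one,
\begin{equation}\label{eq:high}
\|1_{\Lambda>R+1}\Pi_kw\|\le Cd_k(w)+CR^{-1/2}\big(\|\Pi_kw\|+\|w\|_*\big).
\end{equation}
For a projection $p\le\pi_k$, the operator $\Pi_k-\Gamma(p)$ is bounded above by the number operator of $\pi_k-p$. So applying $1_{\Lambda\le R}(\pi_k-p)$ to the same identity gives
\begin{equation}\label{eq:low}
\|1_{\Lambda\le R+1}(\Pi_k-\Gamma(p))w\|\le R^{1/2}d_k(w)+\|\Pi_k(\pi_k-p)\bB w\| .
\end{equation}

(a) Use \eqref{eq:high} and \eqref{eq:low} with $k+1$ in place of $k$, and with $p=\pi_k$. Fix $R$ so large that the coefficient of $\|\Pi_{k+1}w\|$ on the right of \eqref{eq:high} is at most $1/2$. Then apply \eqref{eq:Bw}.

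(b) Let $p$ increase to $\pi_k$ through projections of finite rank. By \eqref{eq:Fw} and dominated convergence in the integral defining $\bB$, the last term of \eqref{eq:low} tends to zero uniformly for $\|w\|_*\le1$. The operator $1_{\Lambda\le R+1}\Gamma(p)$ has finite rank. Together with \eqref{eq:high}, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $\mathcal N=\{w\in\Hc:\ell(w)=0\}$. This is the space annihilated by all $a_\mp(f)$, so it is closed and invariant under $e^{itL}$. Its unit ball is precompact, by Lemmas~\ref{lem:D}\,(c) and~\ref{lem:compact}\,(b). Hence $\mathcal N$ is finite dimensional and spanned by eigenvectors of $L$. By Lemma~\ref{lem:ergodic}\,(a), $\mathcal N=\C\Omega$.

It suffices to prove the conclusion along a subsequence of an arbitrary subsequence. So we may assume that $\Pi_kw_n\rightharpoonup w^{(k)}$ for every $k$. By (i) and \eqref{eq:Bw},
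\[
\|w^{(k+1)}-w^{(k)}\|\le\|(\pi_{k+1}-\pi_k)\ba w^{(k+1)}\|\le C(3/4)^k .
\]
Thus $w^{(k)}$ converges to a vector $w\in\Hc$, and $\la\eta,w_n\ra\to\la\eta,w\ra$ for every local $\eta$.

Let $f$ have compact support in time, and let its $L^2(\mu)$ component be supported in a compact subset of $(0,\infty)$. By \eqref{eq:cov} and \eqref{eq:soft}, $\|(1-\pi_k)I_\mp f\|\le C_f4^{-k}$. Together with Lemma~\ref{lem:local}\,(a), this shows that $a^*_\mp(f)\eta$ is local for $\eta\in\Cc$. So (ii) gives
\[
a_\mp(f)w=\gamma[a_\mp(f),q]\Omega .
\]
By density, this holds for all compactly supported $f$. Shifting time, we obtain $a_\mp(f)e^{itL}w=\gamma[a_\mp(f),q(t)]\Omega$. Therefore $(e^{itL}-1)w-\gamma X(t)\Omega$ lies in $\mathcal N$. It is orthogonal to $\Omega$, so it vanishes. Hence $|\gamma|\,\|X(t)\Omega\|\le2\|w\|$ for all $t$, and Lemma~\ref{lem:ergodic}\,(b) forces $\gamma=0$. Then $w\in\mathcal N=\C\Omega$.
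\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
Suppose that the inequality fails. Then there are $w_n\perp\Omega$ and $\eps_n\in(0,1]$ such that $\|w_n\|_*=1$ and
\[
\delta_n:=\Kc(\eps_n)^{1/2}\big(\ell(w_n)+\eps_n^{1/2}\|w_n\|\big)\to0 .
\]
By Lemma~\ref{lem:D}\,(b), $d_k(w_n)\le C(5/2)^k\delta_n$. Iterating Lemma~\ref{lem:compact}\,(a) gives $\|\Pi_kw_n\|\le C(5/2)^k$. So the supremum defining $\|w_n\|_*$ is attained at some $k\le k_0$, with $k_0$ independent of $n$. In particular, $\|\Pi_{k_0}w_n\|\ge1$. By Lemma~\ref{lem:compact}\,(b), a subsequence of $\Pi_{k_0}w_n$ converges in norm to a vector $\eta\ne0$.

On the other hand, $\ell(w_n)\to0$ because $\Kc\ge\lambda$, and $d_k(w_n)\to0$ for each $k$. So Lemma~\ref{lem:rigid} applies with $\gamma=0$. The vectors $\eta$ and $\Omega$ are local, and $w_n\perp\Omega$. Hence $\|\eta\|^2=\lim\la\eta,w_n\ra=0$, a contradiction. The last assertion follows by letting $\eps\to0$.
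\end{proof}

\appendix

\section{The free equilibrium state}

\begin{lemma}\label{lem:standard}
\begin{itemize}
\item[(a)] The vector $\Omega_0$ is cyclic and separating for $\Mc$, with modular operator $e^{-L_0}$ and modular conjugation $J$.
\item[(b)] Let $u\in\Mc$ commute with $e^{i\Phi(g)}$ whenever $g^*S=\widehat\varphi/2\pi$ for a real $\varphi\in C_c^\infty(\R)$. Then $u$ is a scalar.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the sector $\partial=0$, the operators $\Phi(g)$ and $J\Phi(g)J$ are the left and right Araki--Woods fields \cite{AW}. The vacuum is cyclic there for each family, and together they act irreducibly. The operator $e^{inq}$ maps this sector onto the $n$th Fourier sector, so $\Omega_0$ is cyclic for $\Mc$. The algebras $\Mc$ and $J\Mc J$ commute, so $\Omega_0$ is separating.

The operators $W=e^{i(nq+\Phi(g))}$ span a dense invariant $*$-subalgebra of $\Mc$, and different $n$ give orthogonal vectors $W\Omega_0$. For $W,W'$ with the same $n$, put $p=n+i\omega g$ and $p'=n+i\omega g'$. The Weyl relations give
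\[
\la W\Omega_0,e^{itL_0}W'\Omega_0\ra=\exp\Big(-\frac12\,\mathrm{p.v.}\!\int\big(|p|^2+|p'|^2-2p^*p'e^{it\omega}\big)\frac{\kappa^2S}{\omega^2}\,\d\omega\Big).
\]
Since $\kappa(\omega)^2e^{-\omega}=\kappa(-\omega)^2$, this function extends boundedly and analytically to $0<\Im t<1$ and satisfies the KMS condition. Its value at $t=i/2$ is $\la W\Omega_0,JW'^*\Omega_0\ra$. This identifies the modular operator and the modular conjugation.

(b) The functions $g$ in question are dense for the norm $\|\kappa g\|$, because $1/S$ is locally integrable and of polynomial growth. So $u$ commutes with all $e^{i\Phi(g)}$, and also with all $Je^{i\Phi(g)}J$. Let $g_\tau$ correspond to $\varphi(\cdot/\tau)$. By \eqref{eq:ccr},
\[
\Phi(g_\tau)-J\Phi(g_\tau)J=\phi(f_\tau)-i\varphi_\tau\partial,\qquad f_\tau=(\kappa(\omega)-\kappa(-\omega))g_\tau,
\]
where $\varphi_\tau=\varphi(0)+O(\|f_\tau\|)$. By Lemma~\ref{lem:kernel}\,(b) and dominated convergence,
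\[
\|f_\tau\|^2\le C\int\frac{\omega^2|\widehat\varphi(\omega)|^2}{\tau S(\omega/\tau)}\,\d\omega\to0\qquad(\tau\to\infty).
\]
Hence $u$ commutes with $e^{\varphi(0)\partial}$ for every value of $\varphi(0)$. So it preserves the sector $\partial=0$, where it is a scalar by irreducibility. Since $\Omega_0$ is separating, $u$ is a scalar.
\end{proof}

\section{Fourier analysis of the memory kernel}

\begin{lemma}\label{lem:kernel}
\begin{itemize}
\item[(a)] For $\Re z\ge0$, $|M(z)|\asymp(|z|+\Kc(|z|))^{-1}$. Moreover, $\rho\in L^1(\R)$.
\item[(b)] We have $1/S(\omega)\le C(\Kc(|\omega|)+\omega^2)$, which is locally integrable. For $e=(e_0,e_1)\in\mm_k$ and $0<\eps\le1$,
\[
\int\frac{|e_1|^2}{\sigma+\eps}\,\d\mu\le C4^k\Kc(\eps)\|e\|^2 .
\]
Under Assumption~\ref{cond}\,(b), $\mu((0,\delta))/\delta^\alpha$ has a positive limit as $\delta\to0$. Also, $\mu((0,\eps))\le2\eps\Kc(\eps)$.
\item[(c)] As $t\to\infty$, $\MSD_0(t)$ is asymptotic to $2D_0t$ if $K\in L^1$, to $2t/(c_K\log t)$ if $\alpha=1$, and to $2\sin(\pi\alpha)t^\alpha/(\pi\alpha c_K)$ if $\alpha<1$. In each case, $\MSD_0(t)\asymp t/\Kc(1/t)$.
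\item[(d)] We have $h(\omega)=\int\check h(r)e^{ir\omega}\d r$, where $|\check h(r)|\le C|r|^{-1/2}e^{-3|r|}$ and $\Im\check h$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For fixed $z$, the numbers $\lambda$ and $1/(z+\sigma)$ lie in one quadrant, and $|z+\sigma|\asymp|z|+\sigma$. So $|\Kc(z)|\asymp\Kc(|z|)$ and $|\Kc'(z)|\le2|\Kc'(|z|)|$. The first claim follows, since $\Re\Kc\ge\lambda$ and $\Kc$ is bounded away from the origin. For the second we follow Shea and Wainger \cite{SW}. We have $M'=-(m+\Kc')M^2$ and $\int_0^\infty|\Kc'|/\Kc^2\le1/\lambda$. So $|M'|$ has bounded integrals over vertical lines in the right half plane. As $-M'$ is the Laplace transform of $t\rho(t)$, Hardy's inequality for $H^1$ gives $\int_0^\infty|\rho|<\infty$.

(b) Under Assumption~\ref{cond}\,(a), the support of $\mu$ is bounded away from zero, and the claims are immediate. Under (b), the asymptotics of $\mu((0,\delta))$ is Karamata's Tauberian theorem. It shows that $\Kc(\eps)$ has order $\eps^{\alpha-1}$, $\log(1/\eps)$ or $1$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. It also shows that $\Re\Kc(i\omega)\asymp\Kc(|\omega|)$. Since $\pi S=|M|^2\Re\Kc$, the bound on $1/S$ follows from (a). The bound on $\mu((0,\eps))$ is clear from the definition of $\Kc$.

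Let $\delta=4^{-k}$. On $[\delta,\infty)$ we have $1/(\sigma+\eps)\le4^k$. On $(0,\delta)$ the function $e_1$ is constant, so we must bound
\[
\frac1{\mu((0,\delta))}\int_{(0,\delta)}\frac{\mu(\d\sigma)}{\sigma+\eps}.
\]
This is at most $C\delta^{-\alpha}\Kc(\eps)\le C\Kc(\eps)/\delta$ if $\alpha\le1$, and at most $C/\delta$ if $\alpha>1$.

(c) Replacing $\coth(\omega/2)$ by $2/\omega$ in \eqref{eq:msd0} changes it by $O(1)$ and gives the classical MSD; cf.\ \cite{MN,DN20}. As $\omega\to0$, $\pi S(\omega)$ is asymptotic to $D_0$, to $1/(c_K|\log\omega|)$, or to $\sin(\pi\alpha/2)|\omega|^{1-\alpha}/(c_K\Gamma(1-\alpha))$ in the three cases. Here $\Gamma$ is Euler's function. Substitute $\omega=y/t$ and use dominated convergence.

(d) The function $h$ is analytic for $|\Im\omega|<2\pi$. In the strip $|\Im\omega|\le3$ it satisfies $h=O(|\omega|^{-1/2})$ and $h'=O(|\omega|^{-3/2})$ at infinity. Shift the contour to $\Im\omega=\pm3$, and integrate by parts in the region $|\Re\omega|>1/|r|$. This gives the bound. Finally, $h-\bar h$ is an even function of $\omega$, so $\Im\check h$ is even.
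\end{proof}

\begin{thebibliography}{99}

\bibitem{Araki} H.~Araki. Relative Hamiltonian for faithful normal states of a von Neumann algebra. \emph{Publ. Res. Inst. Math. Sci.}, 9:165--209, 1973.

\bibitem{AW} H.~Araki and E.~J. Woods. Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas. \emph{J. Math. Phys.}, 4:637--662, 1963.

\bibitem{BK} R.~Benguria and M.~Kac. Quantum Langevin equation. \emph{Phys. Rev. Lett.}, 46:1--4, 1981.

\bibitem{CL} A.~O. Caldeira and A.~J. Leggett. Path integral approach to quantum Brownian motion. \emph{Physica A}, 121:587--616, 1983.

\bibitem{CLL} Y.-C. Chen, J.~L. Lebowitz, and C.~Liverani. Dissipative quantum dynamics in a boson bath. \emph{Phys. Rev. B}, 40:4664, 1989.

\bibitem{DF} W.~De~Roeck and J.~Fr\"ohlich. Diffusion of a massive quantum particle coupled to a quasi-free thermal medium. \emph{Comm. Math. Phys.}, 303:613--707, 2011.

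\bibitem{DK} W.~De~Roeck and A.~Kupiainen. Diffusion for a quantum particle coupled to phonons in $d\ge3$. \emph{Comm. Math. Phys.}, 323:889--973, 2013.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard. Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians. \emph{Rev. Math. Phys.}, 11:383--450, 1999.

\bibitem{DJP} J.~Derezi\'nski, V.~Jak\v si\'c, and C.-A. Pillet. Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states. \emph{Rev. Math. Phys.}, 15:447--489, 2003.

\bibitem{DN20} G.~Didier and H.~Nguyen. Asymptotic analysis of the mean squared displacement under fractional memory kernels. \emph{SIAM J. Math. Anal.}, 52:3818--3842, 2020.

\bibitem{DN} G.~Didier and H.~D. Nguyen. The generalized Langevin equation in harmonic potentials: Anomalous diffusion and equipartition of energy. arXiv:2103.05089.

\bibitem{FL} F.~Fidaleo and C.~Liverani. Ergodic properties for a quantum nonlinear dynamics. \emph{J. Stat. Phys.}, 97:957--1009, 1999.

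\bibitem{FZ} M.~P.~A. Fisher and W.~Zwerger. Quantum Brownian motion in a periodic potential. \emph{Phys. Rev. B}, 32:6190, 1985.

\bibitem{FKM} G.~W. Ford, M.~Kac, and P.~Mazur. Statistical mechanics of assemblies of coupled oscillators. \emph{J. Math. Phys.}, 6:504--515, 1965.

\bibitem{GHMN} N.~E. Glatt-Holtz, D.~P. Herzog, S.~A. McKinley, and H.~D. Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity}, 33:2820, 2020.

\bibitem{Gordin} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.}, 10:1174--1176, 1969.

\bibitem{Goychuk} I.~Goychuk. Viscoelastic subdiffusion: from anomalous to normal. \emph{Phys. Rev. E}, 80:046125, 2009.

\bibitem{GSI} H.~Grabert, P.~Schramm, and G.-L. Ingold. Localization and anomalous diffusion of a damped quantum particle. \emph{Phys. Rev. Lett.}, 58:1285, 1987.

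\bibitem{HMN} D.~P. Herzog, J.~C. Mattingly, and H.~D. Nguyen. Gibbsian dynamics and the generalized Langevin equation. arXiv:2111.04187.

\bibitem{HK} R.~H\o egh-Krohn. Asymptotic fields in some models of quantum field theory. I. \emph{J. Math. Phys.}, 9:2075--2080, 1968.

\bibitem{JP} V.~Jak\v si\'c and C.-A. Pillet. Ergodic properties of classical dissipative systems I. \emph{Acta Math.}, 181:245--282, 1998.

\bibitem{Kato} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

\bibitem{Konenberg} M.~K\"onenberg. Return to equilibrium for an anharmonic oscillator coupled to a heat bath. arXiv:1101.1188.

\bibitem{LP} P.~D. Lax and R.~S. Phillips. \emph{Scattering Theory}. Academic Press, 1967.

\bibitem{Maassen} H.~Maassen. Return to thermal equilibrium by the solution of a quantum Langevin equation. \emph{J. Stat. Phys.}, 34:239--262, 1984.

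\bibitem{MB} H.~Maassen and D.~Botvich. A Galton--Watson estimate for Dyson series. arXiv:2607.03235.

\bibitem{MN} S.~McKinley and H.~Nguyen. Anomalous diffusion and the generalized Langevin equation. \emph{SIAM J. Math. Anal.}, 50:5119--5160, 2018.

\bibitem{OP} M.~Ottobre and G.~Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity}, 24:1629, 2011.

\bibitem{Schmid} A.~Schmid. Diffusion and localization in a dissipative quantum system. \emph{Phys. Rev. Lett.}, 51:1506, 1983.

\bibitem{SW} D.~F. Shea and S.~Wainger. Variants of the Wiener--L\'evy theorem, with applications to stability problems for some Volterra integral equations. \emph{Amer. J. Math.}, 97:312--343, 1975.

\bibitem{Weiss} U.~Weiss. \emph{Quantum Dissipative Systems}. World Scientific, third edition, 2008.

\end{thebibliography}

\end{document}
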